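# Realization theorems for common knowledge and dynamic logic

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every theorem of multi-agent S4 with common knowledge has a normal realization in the justification logic $\mathsf{LP}^{\mathsf C}_h$. This solves the realization problem of Bucheli, Kuznets and Studer. The result is a case of a general theorem, which also covers common knowledge over every logic of the modal cube, and propositional dynamic logic with converse and tests. For common knowledge and for the logic of transitive closure $\mathsf K^+$, a realization and its proof can be computed in time $2^{O(n)}$. For $\mathsf K^+$ and $\mathsf{S4}^{\mathsf C}_h$, terms of size $2^{n^{\Omega(1)}}$ are sometimes necessary.

## 1. Introduction

A *realization* of a modal formula replaces each occurrence of a box by a justification term. It is *normal* if the negative occurrences receive pairwise distinct variables.

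**Previous results.** Artemov [3] realized S4 in the Logic of Proofs. Realization is known for the fifteen logics of the modal cube [6, 11], for Geach logics [10], and for GL [17]. It is also known for generic common knowledge, which has no induction axiom [2, 4].

For ordinary common knowledge, Bucheli, Kuznets and Studer [8] introduced $\mathsf{LP}^{\mathsf C}_h$ and asked whether it realizes $\mathsf{S4}^{\mathsf C}_h$; see also [7]. The strongest result in this direction known to me is due to Shamkanov [18]: every theorem of $\mathsf K^+$ has a normal realization with an injective proof in his system $\mathsf J^+$. This treats one relation with no frame conditions and gives no size bound. His paper lists the common knowledge problem as open.

**New results.** The notions used below are defined in Section 2. The parameter $\Lambda$ assigns to each agent any subset of the conditions D, T, B, 4, 5.

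**Theorem 1.** Let $J$ be an explicit system for $\Lambda$. Every formula of its modal language that is true in all finite $\Lambda$-models has a normal realization provable in $J$.

**Corollary 2.** For each of the following pairs, a modal formula is valid if and only if it has a provable normal realization.

1. $\mathsf{S4}^{\mathsf C}_h$ and the system $\mathsf{LP}^{\mathsf C}_h$ of [8], for every $h\ge1$.
2. Common knowledge over any $\Lambda$, and the system $\mathsf J^{\mathsf C}_\Lambda$. This includes S5 common knowledge and KD45 common belief.
3. Propositional dynamic logic with converse and tests over any $\Lambda$, and the system $\mathsf{JPDL}_\Lambda$.

Theorems of $\mathsf{S4}^{\mathsf C}_h$ are valid, so item 1 answers the question of [8], with their system unchanged. The justification systems in items 2 and 3 are introduced here. We call $\mathsf J^+$, $\mathsf{LP}^{\mathsf C}_h$ and $\mathsf J^{\mathsf C}_\Lambda$ the *common knowledge systems*.

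**Theorem 3.** Fix a common knowledge system. Given a valid formula of size $n$, one can compute in time $2^{O(n)}$ a normal realization and an injective proof of it.

**Theorem 4.** For $\mathsf J^+$ and for each $\mathsf{LP}^{\mathsf C}_h$, there are valid formulas of arbitrarily large size $n$ all of whose provable realizations, normal or not, have size $2^{n^{\Omega(1)}}$.

Size is the number of symbols, with no sharing of subterms. The polynomial bound of Brezhnev and Kuznets [5] for S4 is measured against a cut-free proof, whereas our bounds are measured against the formula.

**Method.** We use no sequent calculus. We run Pratt's elimination of types [16] on an explicit version of the Fischer–Ladner closure [9]. Positive boxes carry provisional variables, as in [3]. A type is refuted by adding at most one summand to one provisional variable. The accessibility relations of the agents are defined from the negative boxes only. As a result, the new summands contain no provisional variables, and no circular equations between terms arise. Induction is applied to the formula describing a reachable set of types, as in Kozen and Parikh [13]; a similar invariant occurs in [18].

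## 2. The systems

### Modal languages

Fix a finite set of agents. Formulas and programs are given by
$$A::=p\mid\bot\mid A\to A\mid\Box_\pi A,\qquad 
\pi::=i\mid \pi_1\cup\dots\cup\pi_k\mid \pi;\pi\mid\pi^+\mid\pi^-\mid A?,$$
where $i$ is an agent and $k\geq1$. The other Boolean connectives may be defined or primitive. As usual, $\pi^*$ is $\pi^+\cup\top?$. A *modal language* either allows all programs, or allows a set of test-free programs that contains the agents and is closed under subprograms.

Polarity is defined as usual. In $\Box_\pi A$, the formula $A$ has the polarity of the box, and the tests of $\pi$ have the opposite polarity.

Let $\Lambda_i\subseteq\{\mathrm D,\mathrm T,\mathrm B,4,5\}$ for each agent $i$. In a *$\Lambda$-model*, the relation $R_i$ is respectively serial, reflexive, symmetric, transitive or Euclidean, as $\Lambda_i$ requires. The program operations denote union, composition, transitive closure and converse. A test $A?$ denotes the identity relation on the worlds satisfying $A$. *Valid* means true at all worlds of all $\Lambda$-models.

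### Explicit systems

The *shape* of a program is obtained by erasing the formulas in its tests. Each shape is assigned a sort of terms, and each sort has infinitely many variables. Explicit formulas use *assertions* $[t]_\pi F$ in place of $\Box_\pi A$, also inside tests. A term is *ground* if it has no variables.

An **explicit system for $\Lambda$** is a set of explicit formulas, called its theorems, with the following three properties.

**(E1)** It contains all tautologies, and is closed under modus ponens and under substitution of terms for variables.

**(E2)** If $\vdash F$, then for each $\pi$ there is a ground term $g$ with $\vdash[g]_\pi F$.

**(E3)** It contains the following principles for the programs of its language. In the Union row, $\pi=\pi_1\cup\dots\cup\pi_k$.

| Name | Principles |
|---|---|
| Application | $[s]_\pi(F\to G)\to([t]_\pi F\to[s\cdot t]_\pi G)$ |
| Sum | $[s]_\pi F\vee[t]_\pi F\to[s+t]_\pi F$ |
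| Union | $[t]_\pi F\to[\mathsf{pr}_jt]_{\pi_j}F$ and $\bigwedge_j[t_j]_{\pi_j}F\to[\langle t_1,\dots,t_k\rangle]_\pi F$ |
| Composition | $[t]_{\pi;\rho}F\to[\mathsf{fst}\,t]_\pi[\mathsf{snd}\,t]_\rho F$ and $[s]_\pi[t]_\rho F\to[\mathsf{seq}(s,t)]_{\pi;\rho}F$ |
| Unfolding | $[t]_{\pi^+}F\to[\mathsf{head}\,t]_\pi F$ and $[t]_{\pi^+}F\to[\mathsf{tail}\,t]_\pi[t]_{\pi^+}F$ |
| Induction | $[s]_\pi F\wedge[t]_{\pi^+}(F\to[s]_\pi F)\to[\mathsf{ind}(s,t)]_{\pi^+}F$ |
| Converse | $\neg F\to[\mathsf{fw}\,t]_\pi\neg[t]_{\pi^-}F$ and $\neg F\to[\mathsf{bw}\,t]_{\pi^-}\neg[t]_\pi F$ |
| Test | $[t]_{G?}F\to(G\to F)$ and $(G\to F)\to[\mathsf{test}]_{G?}F$ |

For each agent $i$, it also contains those of the following principles that are named in $\Lambda_i$:
$$\mathrm D:\ \neg[t]_i\bot,\qquad \mathrm T:\ [t]_iF\to F,\qquad \mathrm B:\ \neg F\to[\bar{?}t]_i\neg[t]_iF,$$
$$4:\ [t]_iF\to[!t]_i[t]_iF,\qquad 5:\ \neg[t]_iF\to[?t]_i\neg[t]_iF.$$

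Each operation may depend on the shapes of the programs involved. It may be primitive, or defined by a fixed term whose only variables are its arguments.

### The concrete systems

Each system below has classical propositional axioms and the single rule modus ponens.

* **$\mathsf J^+$** [18] has one agent and two programs, $\mathsf E=1$ and $\mathsf C=1^+$. Its axioms are Application, Sum, Unfolding and Induction.
* **$\mathsf J^{\mathsf C}_\Lambda$** has programs $1,\dots,h$, $\mathsf E=1\cup\dots\cup h$ and $\mathsf C=\mathsf E^+$. Its axioms are Application and Sum for the agents and for $\mathsf C$, together with Union, Unfolding, Induction and the principles in each $\Lambda_i$. Application and Sum for $\mathsf E$ are defined componentwise, using projections and tupling.
* **$\mathsf{LP}^{\mathsf C}_h$** [8] is, up to notation, the preceding system with all $\Lambda_i=\{\mathrm T,4\}$ and with Induction replaced by
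$$F\wedge[t]_{\mathsf C}(F\to[s]_{\mathsf E}F)\to[\mathsf{ind}(s,t)]_{\mathsf C}F.\tag{1}$$
This implies our Induction, since Union and T give $[s]_{\mathsf E}F\to F$.

In these three systems each program has its own sort. They also have the *constant axioms* $[c]_{\mathsf C}F$, where $c$ is a constant of sort $\mathsf C$ and $F$ is one of the other axioms. A proof is *injective* if it uses at most one constant axiom for each constant.

Properties (E1) and (E3) are immediate. For (E2), fix a constant $c$ and put $!_{\mathsf C}t=\mathsf{ind}(\mathsf{tail}\,t,c)$. The tail axiom, its constant axiom and Induction give
$$\vdash[t]_{\mathsf C}F\to[!_{\mathsf C}t]_{\mathsf C}[t]_{\mathsf C}F.\tag{2}$$
Now (E2) for $\mathsf C$ follows by induction on proofs: use constants for ordinary axioms, (2) for constant axioms, and Application for modus ponens. The operations $\mathsf{head}$ and $\mathsf{pr}_i$ give (E2) for the other programs. We call this standard construction *internalization*.

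Finally, **$\mathsf{JPDL}_\Lambda$** has all programs, a single sort, and all operations primitive. Its axioms are the tautologies and the principles of (E3), each prefixed by any finite string $[c_k]_{\pi_k}\cdots[c_1]_{\pi_1}$ with $k\ge0$ and constants $c_j$. Again (E1) and (E3) are immediate, and (E2) follows by induction on proofs.

In all these systems, replacing terms by boxes turns each axiom into a valid formula. Thus Corollary 2 follows from Theorem 1.

## 3. Proof of Theorem 1

Let $A$ be true in all finite $\Lambda$-models. Give each box occurrence in $A$ its own variable, and call the resulting explicit formula $A_0$. The variables at positive occurrences are *provisional*. A term is *clean* if it contains no provisional variable.

It suffices to prove $A_0\theta$ for a substitution $\theta$ that changes only provisional variables.

### 3.1 Types

The *active assertions* are generated from the negative assertions of $A_0$ by the following table. The table also assigns *local laws* to each active assertion $P=[t]_\pi F$. When $\pi$ is an agent $i$ with $5\in\Lambda_i$, we write $Q=[?t]_i\neg P$.

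| $\pi$ | New active assertions | Local laws |
|---|---|---|
| $\pi_1\cup\dots\cup\pi_k$ | $P_j=[\mathsf{pr}_jt]_{\pi_j}F$ | $P\to P_j$ |
| $\rho;\rho'$ | $P'=[\mathsf{snd}\,t]_{\rho'}F$, $\ P''=[\mathsf{fst}\,t]_\rho P'$ | $P\to P''$ |
| $\rho^+$ | $P'=[\mathsf{head}\,t]_\rho F$, $\ P''=[\mathsf{tail}\,t]_\rho P$ | $P\to P'$, $\ P\to P''$ |
| $\rho^-$ | $P'=[\mathsf{fw}\,t]_\rho\neg P$ | $\neg F\to P'$ |
| $G?$ | none | $P\to(G\to F)$ |
| $i$ | none | $P\to F$ if $\mathrm T\in\Lambda_i$; $\ \neg P\to Q$ if $5\in\Lambda_i$; $\ Q\to\neg P$ if both |

Each step passes to a proper subprogram, so there are finitely many active assertions. Every local law is a theorem. In every active assertion $[t]_\pi F$, **the term $t$ is clean**, although $F$ and $\pi$ may contain provisional variables.

Let $\mathrm{At}$ be the finite set of propositional letters and assertions occurring anywhere in $A_0$, the active assertions or the local laws. A *type* is a truth assignment to $\mathrm{At}$ that satisfies the local laws. We write $a\models F$ when the type $a$ satisfies a Boolean combination $F$ of members of $\mathrm{At}$.

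Let $\hat a$ be the conjunction of literals describing $a$. For a set $X$ of types, put $\hat X=\bigvee_{a\in X}\hat a$, with $\hat\varnothing=\bot$. Let $S_0$ be the set of all types. Since $\hat S_0$ follows propositionally from the local laws, we have $\vdash\hat S_0$.

### 3.2 Relations between types

To each active assertion $P=[t]_iF$ we assign *$i$-pairs* of formulas. The pair $(P,F)$ is always included. The remaining pairs are as follows.

| $\Lambda_i\cap\{\mathrm B,4,5\}$ | Further pairs |
|---|---|
| $\varnothing$ | none |
| $\{4\}$ | $(P,P)$ |
| $\{\mathrm B\}$ | $(\neg F,\neg P)$ |
| $\{5\}$ | $(Q,Q\wedge\neg P)$, $(\neg Q,\neg Q)$ |
| $\{4,5\}$ | $(P,P)$, $(\neg P,\neg P)$ |
| B and at least one of 4, 5 | $(P,P)$, $(\neg P,\neg P)$, $(\neg F,\neg P)$ |

Given $S\subseteq S_0$, define relations on $S$ by
$$aR_ib\iff\text{for every $i$-pair $(U,V)$, if $a\models U$ then $b\models V$.}$$
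Put $R_{G?}=\{(a,a):a\in S,\ a\models G\}$. Extend this to compound programs by the usual operations on relations over $S$. We use only the agents and the programs occurring in $A_0$, including their subprograms. We write $R_\pi[X]$ for the set of successors of members of $X$.

By (E2) and Application, whenever $\vdash V\to V'$ there is a ground $g$ with
$$\vdash[u]_\pi V\to[g\cdot u]_\pi V'.\tag{3}$$

**Lemma 5.** For every $i$-pair $(U,V)$ there is a clean term $u$ with $\vdash U\to[u]_iV$.

*Proof.* For $(P,F)$ take $t$. The pair $(\neg F,\neg P)$ is given by B, and $(\neg Q,\neg Q)$ is given by 5. For $(Q,Q\wedge\neg P)$, apply (3) to $\vdash\neg P\to Q\wedge\neg P$.

The pair $(P,P)$ is given by 4 if that principle is available. Otherwise we have B and 5. Then $\vdash P\to[\bar{?}\,?t]_i\neg Q$ and $\vdash\neg Q\to P$, and we apply (3).

The pair $(\neg P,\neg P)$ is given by 5 if that principle is available. Otherwise we have B and 4. Then $\vdash\neg P\to[\bar{?}\,!t]_i\neg[!t]_iP$ and $\vdash\neg[!t]_iP\to\neg P$, and we apply (3).

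All terms used are built from $t$ and ground terms, so they are clean. ∎

**Lemma 6.** For every $S\subseteq S_0$, the relation $R_i$ satisfies all conditions in $\Lambda_i\setminus\{\mathrm D\}$.

*Proof.* These conditions hold for $S\times S$ and are preserved by intersections. So it suffices to consider the relation $R$ defined by the pairs of a single assertion $P=[t]_iF$.

If $\mathrm T\in\Lambda_i$, the local laws imply $U\to V$ for every pair $(U,V)$, so $R$ is reflexive. For the other conditions we go through the nontrivial rows.

* In row $\{4\}$, if $aRbRc$ and $a\models P$, then $b\models P$, and so $c\models P\wedge F$. Hence $R$ is transitive.
* In row $\{\mathrm B\}$, $aRb$ says that $P$ at either of $a,b$ implies $F$ at the other. This is symmetric.
* In row $\{5\}$, suppose $aRb$ and $aRc$. Then $a,b,c$ agree on $Q$. If $Q$ is true there, then $P$ is false at $b$ and $c$. If $Q$ is false there, then $a\models P$ by a local law, and so $c\models F$. In both cases $bRc$.
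* In row $\{4,5\}$, $aRb$ says that $a,b$ agree on $P$ and that, if $P$ holds there, then $b\models F$. This is transitive and Euclidean.
* In the last row, $aRb$ says that $a,b$ agree on $P$ and that, if $P$ holds there, then both satisfy $F$. This is symmetric, transitive and Euclidean. ∎

**Lemma 7.** For every $S\subseteq S_0$, if $P=[t]_\pi F$ is active, $a\models P$ and $aR_\pi b$, then $b\models F$.

*Proof.* We use induction on $\pi$, with the notation of the table in §3.1. For an agent, use the pair $(P,F)$. For a test, use the local law. For a union, use $P\to P_j$ and the induction hypothesis.

If $aR_\rho cR_{\rho'}b$, then $a\models P''$, so $c\models P'$, so $b\models F$.

For $\rho^+$, the law $P\to P''$ and the induction hypothesis show that $P$ persists along an $R_\rho$-path from $a$ to $b$. At the last step, $P\to P'$ gives $b\models F$.

For $\rho^-$ we have $bR_\rho a$. If $b\models\neg F$, then $b\models P'$, and so $a\models\neg P$, a contradiction. ∎

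### 3.3 Justifying facts about the relations

A *theory* is a set $\Gamma$ of explicit formulas that contains all theorems, is closed under modus ponens, and satisfies:

**(Nec)** For each $F\in\Gamma$ and each $\pi$, there is a clean term $g$ with $[g]_\pi F\in\Gamma$.

By Application, every theory also satisfies:

**(Mon)** If $\Gamma$ contains $U\to[s]_\pi V$ and $V\to V'$, with $s$ clean, then it contains $U\to[s']_\pi V'$ for some clean $s'$.

**Lemma 8.** Let $\Gamma$ be a theory with $\hat S\in\Gamma$. If $X,Y\subseteq S$ and $R_\pi[X]\subseteq Y$, then $\Gamma$ contains $\hat X\to[s]_\pi\hat Y$ for some clean term $s$.

*Proof.* We use induction on $\pi$ and reason in $\Gamma$. Every term introduced below is clean.

*Agent $i$.* Fix $a\in X$, and let $(U_1,V_1),\dots,(U_k,V_k)$ be the $i$-pairs with $a\models U_j$. Lemma 5 gives $\hat a\to[u_j]_iV_j$. Every member of $S$ satisfying all the $V_j$ lies in $Y$. Therefore
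$$\hat S\to(V_1\to\dots\to V_k\to\hat Y)$$
is a tautology. By (Nec) we obtain $[g]_i(V_1\to\dots\to V_k\to\hat Y)$. Application gives $\hat a\to[g\cdot u_1\cdots u_k]_i\hat Y$. Let $s$ be the sum of these terms over $a\in X$. If $X$ is empty, any ground term works.

*Test $G?$.* The formula $\hat X\to(G\to\hat Y)$ is a tautology. Apply Test.

*Union.* Apply the induction hypothesis to each component and form the tuple.

*Composition $\rho;\rho'$.* Put $I=R_\rho[X]$. The induction hypothesis gives $\hat X\to[s]_\rho\hat I$ and $\hat I\to[t]_{\rho'}\hat Y$. Apply (Mon) and Composition.

*Converse $\rho^-$.* Here $R_\rho[S\setminus Y]\subseteq S\setminus X$. The induction hypothesis, $\hat S$ and (Mon) give $\neg\hat Y\to[s]_\rho\neg\hat X$. Converse gives
$$\hat X\to[\mathsf{bw}\,s]_{\rho^-}\neg[s]_\rho\neg\hat X.$$
Apply (Mon) with $\neg[s]_\rho\neg\hat X\to\hat Y$.

*Iteration $\rho^+$.* Put $I=R_{\rho^+}[X]$. Then $I\subseteq Y$ and $R_\rho[X\cup I]\subseteq I$. The induction hypothesis gives a single term $s$ with
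$$\hat X\to[s]_\rho\hat I\qquad\text{and}\qquad\hat I\to[s]_\rho\hat I.$$
By (Nec), we have $[g]_{\rho^+}(\hat I\to[s]_\rho\hat I)$. Induction gives $\hat X\to[\mathsf{ind}(s,g)]_{\rho^+}\hat I$. Apply (Mon) with $\hat I\to\hat Y$. ∎

### 3.4 Elimination

A type $a\in S$ is *defective in $S$* if one of the following holds, where the relations are computed in $S$.

* **(a)** For some $i$ with $\mathrm D\in\Lambda_i$, the type $a$ has no $R_i$-successor.
* **(b)** For some positive assertion $[z]_\pi F$ of $A_0$, we have $a\not\models[z]_\pi F$, although every $R_\pi$-successor of $a$ satisfies $F$.

Let $\Gamma$ be a theory containing $\hat S$. Apply Lemma 8 with $X=\{a\}$ and with $Y$ the set of successors of $a$, and then use D or (Mon). We find that $\Gamma$ contains
$$\neg\hat a\ \text{ in case (a)},\qquad \hat a\to[s]_\pi F\ \text{ for some clean $s$ in case (b)}.\tag{4}$$

Starting from $S_0$, remove defective types one at a time. This gives sets $S_{k+1}=S_k\setminus\{a_k\}$ and ends with a set $S_\ell$, possibly empty, that has no defective type.

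Call a substitution *admissible* if it fixes all nonprovisional variables and sends each provisional variable $z$ to a term
$$s_1+(s_2+\dots+(s_j+z)\dots),$$
where $j\ge0$ and the terms $s_1,\dots,s_j$ are clean.

**Lemma 9.** For each $k\le\ell$ there is an admissible $\theta$ with $\vdash\hat S_k\theta$.

*Proof.* For $k=0$ take the identity. Suppose that $\vdash\hat S_k\theta$ with $\theta$ admissible. The set $\Gamma=\{G:\ \vdash G\theta\}$ is a theory by (E1) and (E2), since ground terms are fixed by $\theta$. It contains $\hat S_k$, so (4) applies to $a_k$.

In case (a) we get $\vdash\neg\hat a_k\theta$, and hence $\vdash\hat S_{k+1}\theta$.

In case (b), let $\theta'$ be $\theta$ followed by the substitution $z\mapsto s+z$. Since $s$ and all earlier summands are clean, $\theta'$ is admissible. By (E1),
$$\vdash\hat S_k\theta'\qquad\text{and}\qquad\vdash(\hat a_k\to[s]_\pi F)\theta'.$$
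The term $s\theta'=s$ is a summand of $z\theta'$, so Sum gives $\vdash([s]_\pi F\to[z]_\pi F)\theta'$. But $\neg[z]_\pi F$ is a conjunct of $\hat a_k$. Hence $\vdash\neg\hat a_k\theta'$, and so $\vdash\hat S_{k+1}\theta'$. ∎

**Lemma 10.** Every $a\in S_\ell$ satisfies $A_0$.

*Proof.* Assume that $S_\ell$ is nonempty. Let $M$ have worlds $S_\ell$, the relations $R_i$ on $S_\ell$, and the valuation of letters given by the types. By Lemma 6 and the absence of defects (a), $M$ is a finite $\Lambda$-model. Write $\Vdash$ for modal truth in $M$.

Let $A'$ be an occurrence of a subformula of $A$, possibly inside a test, and let $A'_0$ be its counterpart in $A_0$. We show by induction on $A'$ that, for every $a\in S_\ell$:

* if $A'$ is positive, then $a\Vdash A'$ implies $a\models A'_0$;
* if $A'$ is negative, then $a\models A'_0$ implies $a\Vdash A'$.

The atomic and Boolean cases are immediate. Let $A'=\Box_\pi A''$ and $A'_0=[v]_{\pi_0}A''_0$. Write $R^M_\pi$ for the interpretation of $\pi$ in $M$.

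Suppose $A'$ is positive. Its tests are negative, so the induction hypothesis and monotonicity of the program operations give $R_{\pi_0}\subseteq R^M_\pi$. If $a\Vdash A'$, then every $R_{\pi_0}$-successor of $a$ forces $A''$, and therefore satisfies $A''_0$. Since $a$ has no defect (b), we get $a\models A'_0$.

Suppose $A'$ is negative. Its tests are positive, so $R^M_\pi\subseteq R_{\pi_0}$. The assertion $A'_0$ is active. If $a\models A'_0$, then by Lemma 7 every $R^M_\pi$-successor of $a$ satisfies $A''_0$, and therefore forces $A''$. Thus $a\Vdash A'$.

Finally, $A$ is positive and true everywhere in $M$. So every $a\in S_\ell$ satisfies $A_0$. ∎

By Lemma 10, $\hat S_\ell\to A_0$ is a tautology. Lemma 9 now gives $\vdash A_0\theta$ for an admissible $\theta$. The negative boxes still carry distinct variables, so $A_0\theta$ is a normal realization of $A$. **This proves Theorem 1.** ∎

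## 4. Constant specifications and the upper bound

Throughout this section we fix a common knowledge system. A *constant specification* is a set of constant axioms. It is *appropriate* if it provides a constant for every ordinary axiom.

**Proposition 11.** Every valid formula has a normal realization with an injective proof. It also has a normal realization provable from any prescribed appropriate constant specification $CS$ that is closed under substitution.

*Proof.* Take a proof of a normal realization. For each constant $c$ that heads a constant axiom of the proof, list these axioms as $[c]_{\mathsf C}F_{c,1},\dots,[c]_{\mathsf C}F_{c,k_c}$. Choose constants $d_{c,j}$ as described below, and let $\tau$ simultaneously replace each such $c$ by $d_{c,1}+\dots+d_{c,k_c}$.

The map $\tau$ preserves ordinary axioms, modus ponens and normality. The image of $[c]_{\mathsf C}F_{c,j}$ follows by Sum from
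$$[d_{c,j}]_{\mathsf C}(F_{c,j}\tau).\tag{5}$$
So we obtain a proof whose only constant axioms are the formulas (5).

For the first claim, choose all the $d_{c,j}$ distinct. For the second, replace the constants in $F_{c,j}$ by distinct fresh variables. This gives an axiom $F'$. Choose $d_{c,j}$ with $[d_{c,j}]_{\mathsf C}F'\in CS$. Then (5) is a substitution instance of this formula, so it lies in $CS$. ∎

### Proof of Theorem 3

Call an object *small* if it can be computed from $A$ in time $2^{O(n)}$. The passage to an injective proof in Proposition 11 takes polynomial time. It therefore suffices to find a small proof of a normal realization. We use three facts.

1. A small tautology with $O(n)$ distinct Boolean atoms has a small proof, by truth tables.
2. Internalization takes polynomial time. First make the proof tree-like by successively proving the conjunctions of its initial segments [14, §4.4]. Then apply the construction of Section 2.
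3. A sum of $2^{O(n)}$ small terms is small if it is bracketed as a balanced tree. This holds also for the defined sum of sort $\mathsf E$, which repeats each argument $h$ times. All sums below are balanced.

Here $|\mathrm{At}|=O(n)$, so the elimination sequence $S_0,\dots,S_\ell$ is small, and $\hat S_0$ has a small proof. If $\ell=0$, we are done. Otherwise we must avoid the nested internalization of all earlier stages that occurs in Lemma 9.

**Step 1: treat each elimination separately.** Let $y$ be a fresh nonprovisional variable of sort $\mathsf C$, and put
$$H_k=\hat S_k\wedge[y]_{\mathsf C}\hat S_k,\qquad\Gamma_k=\{F:\ \vdash H_k\to F\}.$$
Then $\Gamma_k$ is a theory. Indeed, if $g$ internalizes $\hat S_k\to([y]_{\mathsf C}\hat S_k\to F)$, then (2) gives $\vdash H_k\to[g\cdot y\cdot{!_{\mathsf C}y}]_{\mathsf C}F$. The operations $\mathsf{head}$ and $\mathsf{pr}_i$ give the other sorts.

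By (4), according to the defect of $a_k$, we obtain
$$\vdash H_k\to\neg\hat a_k\qquad\text{or}\qquad\vdash H_k\to(\hat a_k\to[s_k(y)]_\pi F).\tag{6}$$
These terms and proofs are small. The program $\pi$ is an agent, $\mathsf E$ or $\mathsf C$, so the proof of Lemma 8 nests (Nec) only to bounded depth. Its other steps use $2^{O(n)}$ small axiom instances and small tautologies with $O(n)$ atoms each.

**Step 2: combine the eliminations.** For $j\le k<\ell$, let the small ground term $d_{jk}$ internalize the tautology $\hat S_k\to\hat S_j$. For each positive assertion $[z]_{\pi_z}F_z$ of $A_0$, let $\sigma_z(y)$ be the sum of all terms $s_j(d_{jk}\cdot y)$ such that $j\le k<\ell$ and $a_j$ was removed because of this assertion. If there are no such terms, use a fixed ground term. Put
$$\Delta=\bigwedge_z\big([\sigma_z(y)]_{\pi_z}F_z\to[z]_{\pi_z}F_z\big).$$
For each $k<\ell$ there is a small proof of
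$$\Delta\wedge[y]_{\mathsf C}\hat S_k\to\hat S_{k+1}.\tag{7}$$
To see this, assume the antecedent and start from the theorem $\hat S_0$. Suppose $\hat S_j$ has been derived, where $j\le k$. We also have $[d_{jk}\cdot y]_{\mathsf C}\hat S_j$. Take (6) for the index $j$ and substitute $d_{jk}\cdot y$ for $y$. Together with Sum and $\Delta$, this refutes $\hat a_j$. Hence we obtain $\hat S_{j+1}$.

**Step 3: discharge $\Delta$.** Take fresh variables $w_{z,j}$ for $j<\ell$. Let $\theta_k$ send each provisional variable $z$ to the sum $w_{z,0}+\dots+w_{z,\ell-1}$ with $w_{z,k}$ replaced by $\sigma_z(y)$. Use the same bracketing for every $k$.

Since $\sigma_z(y)$ is clean, $\Delta\theta_k$ has a small proof by Sum. By (7), so does
$$G_k=([y]_{\mathsf C}\hat S_k\to\hat S_{k+1})\theta_k.$$
Let $e_k$ internalize $G_k$, and let $g_0$ internalize $\hat S_0$. These terms are small and ground. Define
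$$g_{k+1}=e_k\cdot{!_{\mathsf C}g_k},\qquad z\theta=\sigma_z(g_0)+\dots+\sigma_z(g_{\ell-1}).$$
The term $!_{\mathsf C}g_k$ contains its argument only once. Hence $|g_{k+1}|\le|g_k|+|e_k|+O(1)$, and all the $g_k$ and $z\theta$ are small.

Substitute $y\mapsto g_k$ and $w_{z,j}\mapsto\sigma_z(g_j)$ in the proofs of $G_k$ and $[e_k]_{\mathsf C}G_k$. This gives small proofs of $G'_k$ and $[e_k]_{\mathsf C}G'_k$, where
$$G'_k=[g_k]_{\mathsf C}(\hat S_k\theta)\to\hat S_{k+1}\theta.$$
We have $[g_0]_{\mathsf C}(\hat S_0\theta)$ by substitution. From $[g_k]_{\mathsf C}(\hat S_k\theta)$ and $[e_k]_{\mathsf C}G'_k$, formula (2) and Application give $[g_{k+1}]_{\mathsf C}(\hat S_{k+1}\theta)$. Finally, $G'_{\ell-1}$ gives $\hat S_\ell\theta$, and Lemma 10 gives $A_0\theta$. The concatenation of these proofs is small. ∎

## 5. Proof of Theorem 4

We combine Hrubeš's clique–colouring formulas and his monotone interpolation argument [12] with Mkrtychev's models [15]. We use the following theorem of Alon and Boppana [1].

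> For $k=\lfloor m^{1/4}\rfloor$, every monotone circuit that accepts all $m$-vertex graphs containing a $k$-clique and rejects all $(k-1)$-colourable ones has size $2^{m^{\Omega(1)}}$.

**The formulas.** Use a letter $p_e$ for each possible edge $e$. Choose Boolean formulas of size $m^{O(1)}$ with the following meanings:

* $K(\bar r)$ says that $\bar r$ encodes a list of $k$ distinct vertices;
* $K_e(\bar r)$ says that both ends of $e$ are on this list;
* $\mathit{Col}(\bar p,\bar q)$ says that $\bar q$ encodes a proper $(k-1)$-colouring of the graph $\bar p$.

The formula
$$A_m=\Box_1\Big(K\wedge\bigwedge_e(K_e\to\Box_1p_e)\to\Box_1\neg\mathit{Col}\Big)$$
has size $m^{O(1)}$. It is valid, because a graph with a $k$-clique is not $(k-1)$-colourable. Let $[t]_1\Theta$ be a provable realization of $A_m$, where
$$\Theta=K\wedge\bigwedge_e(K_e\to[u_e]_1p_e)\to[s]_1\neg\mathit{Col}.$$
We construct a separating monotone circuit of size polynomial in $|t|+m$.

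**Axioms as rules.** Associate inference rules on assertions with the axioms as follows.

* Propositional axioms and T have no rule.
* A constant axiom is a rule without premises.
* Sum gives the rules from $[u]_\pi F$ to $[u+v]_\pi F$ and from $[v]_\pi F$ to $[u+v]_\pi F$.
* Either form of induction gives the rule from $[u]_{\mathsf E}F$ and $[v]_{\mathsf C}(F\to[u]_{\mathsf E}F)$ to $[\mathsf{ind}(u,v)]_{\mathsf C}F$.
* Each other axiom is a Horn implication between assertions, and we read it as a rule.

Given a set $\mathcal E$ of assertions and an assignment $\nu$ to the letters, define truth in $(\mathcal E,\nu)$ by the Boolean clauses and the clause
$$[u]_\pi F\text{ is true}\iff[u]_\pi F\in\mathcal E\text{ and $F$ is true.}$$
Inspection of the axioms, including (1), shows that an ordinary axiom is true whenever $\mathcal E$ is closed under the rules of that axiom. Conversely, if an axiom is true, then its rules preserve truth. For (1), this is because the truth of $[u]_{\mathsf E}F$ implies the truth of $F$.

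**Few rules suffice.** Let $\mathcal E_0$ be the closure of the empty set under all rules. All ordinary axioms are true in $(\mathcal E_0,\nu)$. Hence so are the constant axioms, and therefore all theorems. It follows that $[t]_1\Theta\in\mathcal E_0$.

Take a derivation tree of this assertion. It has at most $|t|$ nodes, because the terms in the premises of a rule occupy distinct argument positions of the term in its conclusion.

Let $\mathcal D$ consist of the axioms used in this tree, together with the axiom $F$ for each constant axiom $[c]_{\mathsf C}F$ used. Then $\mathcal D$ has at most $4|t|$ rules. If $\mathcal E$ is closed under these rules, then for every $\nu$ all members of $\mathcal D$ are true in $(\mathcal E,\nu)$. So all nodes of the tree are true, and therefore **$\Theta$ is true in $(\mathcal E,\nu)$**.

**The circuit.** For a graph $G$, let $\mathcal E_G$ be the closure of $\{[u_e]_1p_e:e\in G\}$ under the rules of $\mathcal D$. Accept $G$ if $[s]_1\neg\mathit{Col}\in\mathcal E_G$. The closure is reached within $4|t|$ rounds, so acceptance is computed by a monotone circuit of size polynomial in $|t|+m$.

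Suppose $G$ has a $k$-clique. Let $\nu$ encode $G$ and this clique. Both $\Theta$ and its antecedent are true in $(\mathcal E_G,\nu)$. Hence $[s]_1\neg\mathit{Col}$ is true, and $G$ is accepted.

Suppose $G$ is $(k-1)$-colourable. Let $\nu$ encode $G$ and a colouring, and let $\mathcal E$ be the set of all assertions. All axioms are true in $(\mathcal E,\nu)$, so all rules preserve truth. The assertions $[u_e]_1p_e$ with $e\in G$ are true, so every member of $\mathcal E_G$ is true. But $[s]_1\neg\mathit{Col}$ is false, and so $G$ is rejected.

The Alon–Boppana bound now gives $|t|\ge2^{m^{\Omega(1)}}=2^{|A_m|^{\Omega(1)}}$. ∎
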